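\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

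\title[Stochastic pseudomonotone problem with an arbitrary obstacle]
{Stochastic pseudomonotone parabolic problem with an arbitrary obstacle:
well-posedness, Lewy-Stampacchia's inequalities \& the Osgood threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study obstacle problems for stochastic parabolic equations of Leray-Lions type.
Sapountzoglou, Tahraoui, Vallet and Zimmermann obtained well-posedness and Lewy-Stampacchia's
inequalities for $p>\max(1,\frac{2d}{d+2})$, for coefficients which are Lipschitz in the unknown,
and for obstacles driven by the same noise coefficient as the solution and subject to an order
dual condition. We allow every $1<p<\infty$, random time-dependent coefficients and a noise
depending on the gradient, and we replace Lipschitz continuity by a one-sided Osgood condition.
Above a measurable obstacle there is a least supersolution as soon as there is one supersolution.
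If the obstacle is an It\^o process with arbitrary coefficients, this solution is continuous in
$L^2$ and is the only supersolution satisfying the Skorokhod condition. Lewy-Stampacchia's
inequalities hold whenever the operator applied to the obstacle is a measure. Finally, we give
counterexamples for every concave modulus of continuity which violates Osgood's condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Functional spaces and stochastic framework}
Throughout, $D\subset\R^d$ is a bounded Lipschitz domain, $d\ge1$, $T>0$, $1<p<\infty$ and
$p'=\frac p{p-1}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product
of $H=L^2(D)$, and we set $V=W^{1,p}_0(D)\cap H$ and $Q_t=(0,t)\times D$.

The stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfies the usual
conditions and carries a sequence $W=(\beta^k)_k$ of independent $(\mathcal F_t)$-Brownian
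motions. The set $\Omega_T=\Omega\times(0,T)$ is endowed with the predictable $\sigma$-field
$\mathcal P_T$, and $\Q=\Omega_T\times D$ with $\mathcal P_T\otimes\mathcal B(D)$ and the product
measure. Thus $\int_\Q$ includes the expectation. For $\Gamma\in L^2(\Q;\ell^2)$ we put
$\int\Gamma\,dW=\sum_k\int\Gamma_k\,d\beta^k$.

A \emph{random measure} is a random signed Radon measure $\nu$ on $[0,T]\times D$ such that
$\E|\nu|([0,T]\times K)<\infty$ for every compact $K\subset D$. Its positive part is $\nu^+$, and
$\nu_t(\varphi)=\int_{[0,t]\times D}\varphi(x)\,d\nu$.

Let $\X$ be the space of adapted $H$-valued processes $v$ with weakly c\`adl\`ag paths such that
\[
\E\sup_{t\le T}\|v(t)\|^2<\infty,\qquad v\in L^p(\Omega_T;W^{1,p}(D)).
\]
As an element of a Lebesgue space, $v$ is identified with its predictable version $v(\cdot^-)$.
The subspace $\X_0$ is defined with $W_0^{1,p}(D)$ in place of $W^{1,p}(D)$. For $v\in\X$, the
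notation
\begin{equation}\label{diff}
dv=(\Div A+B)\,dt+\Gamma\,dW+d\nu,\qquad v(0^-)=v_0,
\end{equation}
means the following: $A\in L^{p'}(\Q)^d$, $B\in L^2(\Q)$, $\Gamma\in L^2(\Q;\ell^2)$, $\nu$ is a
random measure, $v_0\in L^2(\Omega,\mathcal F_0;H)$, and a.s., for all $t\in[0,T]$ and
$\varphi\in C_c^\infty(D)$,
\[
(v(t),\varphi)=(v_0,\varphi)+\int_{Q_t}(B\varphi-A\cdot\nabla\varphi)
+\Big(\int_0^t\Gamma\,dW,\varphi\Big)+\nu_t(\varphi).
\]
If $\nu=0$, we call $v$ an \emph{It\^o process}.

\subsection{Obstacle problem and Lewy-Stampacchia's inequalities}
We look for a process $u$ and a reaction measure $\mu$ such that
\begin{equation}\label{P}
\begin{cases}
du=\big(\Div a(u,\nabla u)+b(u)\big)\,dt+g(u,\nabla u)\,dW+d\mu,\\
u(0^-)=u_0,\qquad u=0\ \text{ on }\partial D,\\
u\ge\psi,\qquad \mu\ge0,\qquad \mu\text{ acts only where }u=\psi .
\end{cases}
\end{equation}
The coefficients also depend on $(\omega,t,x)$. We abbreviate $a[v]=a(v,\nabla v)$ and
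$g[v]=g(v,\nabla v)$. Given $v\in\X$, we say that \emph{$\cL v$ is a measure}, and write
$\cL v=\nu$, if
\[
dv=(\Div a[v]+b(v))\,dt+g[v]\,dW+d\nu,\qquad v(0^-)=u_0 .
\]
In this notation Lewy-Stampacchia's inequalities read
\begin{equation}\label{LS}
0\le\mu=\cL u\le(\cL\psi)^+ .
\end{equation}

\subsection{State of the art}
Inequalities of the type \eqref{LS} go back to \cite{LS}. They were proved for deterministic
pseudomonotone parabolic problems in \cite{GMTV}, and for stochastic T-monotone problems in
\cite{TV}. For elliptic versions with measures, see \cite{GM,Kl}.

Our starting point is the main theorem of Sapountzoglou, Tahraoui, Vallet and Zimmermann
\cite{STVZ}. It gives existence, uniqueness and \eqref{LS} under the following restrictions:
\begin{itemize}
\item $p>\max(1,\frac{2d}{d+2})$;
\item $a=a(x,u,\nabla u)$ and $g=g(\omega,t,x,u)$ are Lipschitz in $u$;
\item $\psi$ is an It\^o process vanishing on $\partial D$, with noise coefficient exactly $g[\psi]$;
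\item the drift of $\cL\psi$ is a difference of non-negative elements of
$L^{p'}(\Omega_T;W^{-1,p'}(D))$.
\end{itemize}
The third restriction already excludes $\psi=0$ with additive noise. For that case, the same
authors \cite{STVZ2} constructed a solution by means of parabolic capacity, assuming that $a$ is
strictly monotone and that the noise is smooth in space. Sapountzoglou \cite{Sa} proved
uniqueness under additional regularity of the solutions or of the reactions, and identified the
lack of an It\^o formula as the obstruction to a general result.

Without obstacle, H\"older noise was treated by Schmitz and Zimmermann \cite{SZ}, again for
$p>\max(1,\frac{2d}{d+2})$ and $a$ Lipschitz in $u$. Reflection measures for equations with a
linear principal part are studied in \cite{DMZ}. Entropy and kinetic formulations of obstacle
problems are developed in \cite{DL,LZ} for stochastic nonlinear diffusions, and in \cite{Liu} for
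deterministic doubly nonlinear equations with continuous obstacles.

\subsection{Our aim}
We ask how many of the four restrictions are needed. We show that the first can be dropped, that
well-posedness requires neither the third nor the fourth, and that \eqref{LS} holds as soon as its
right-hand side makes sense. The second restriction cannot be dropped, but it can be relaxed to an
Osgood condition, and this condition is optimal.

The proofs use neither capacities nor a change of probability space. The main tool is an It\^o
\emph{inequality} for monotone functions of several supersolutions. Strong solutions come from a
direct Cauchy estimate, which rests on the following observation: monotonicity can only fail where
two approximations both have a large gradient, and along a subsequence this does not happen on sets
carrying concentrated energy.

Several ingredients are borrowed. Solutions for irregular obstacles are defined as least
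supersolutions, as in \cite{MP,LP}, and the monotone limit of Section \ref{S4} is in the spirit of
\cite{Pe}. We use spatial mollification for It\^o's formula as in \cite{Kr}, truncations as in
\cite{BM}, Tonelli's delay scheme, and the functions of Yamada and Watanabe \cite{YW}. Conditions
of Osgood type are classical in deterministic uniqueness proofs, see e.g.\ \cite{CM}. The pointwise
bound behind \eqref{trick} comes from the uniqueness proof of \cite{STVZ}.

\subsection{Assumptions and notations}
For $z=(\lambda,\xi)$ and $z'=(\lambda',\xi')$ in $\R\times\R^d$, $A\in\R^d$ and
$\Gamma\in\ell^2$, set
\begin{gather*}
N(z)=|\xi|^p+|\lambda|^p+|\lambda|^2,\qquad \Pi(\xi,A,\Gamma)=A\cdot\xi-\tfrac12|\Gamma|^2,\\
\M(z,z')=\Pi\big(\xi-\xi',\,a(z)-a(z'),\,g(z)-g(z')\big).
\end{gather*}
The symbols $N[v]$ and $\M[v,v']$ stand for evaluation at $(v,\nabla v)$ and $(v',\nabla v')$.
A \emph{modulus} is a bounded, continuous, non-decreasing function
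$\kappa:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$.

\begin{itemize}
\item[A$_1$:] $u_0\in L^2(\Omega,\mathcal F_0;H)$.
\item[A$_2$:] $a:\Q\times\R^{1+d}\to\R^d$ and $g:\Q\times\R^{1+d}\to\ell^2$ are Carath\'eodory
functions. There are $\alpha,c>0$, $0\le q<p$, $\Lambda\in L^1(\Q)$ with $\Lambda\ge1$, and a
modulus $\kappa$ such that, a.e.\ in $\Q$ and for all $z,z'$,
\begin{align}
|a(z)|^{p'}+|g(z)|^2&\le c\,(\Lambda+N(z)),\label{growth}\\
\Pi(\xi,a(z),g(z))&\ge\alpha|\xi|^p-c\,(\Lambda+|\lambda|^q+|\lambda|^2),\label{coer}\\
\M(z,z')&\ge-c\,\kappa(|\lambda-\lambda'|)\,\big(\Lambda+N(z)+N(z')\big).\label{mono}
\end{align}
\item[A$_3$:] Osgood's condition holds: $\int_0^1dr/\kappa(r)=\infty$.
\item[A$_4$:] $b:\Q\times\R\to\R$ is measurable, $L$-Lipschitz in its last variable, and
$b(0)\in L^2(\Q)$.
\item[A$_5$:] $\psi:\Q\to[-\infty,\infty)$ is measurable, and $\psi\le w$ a.e.\ for some
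$w\in\X_0$ with a differential $dw=(\Div A_w+B_w)\,dt+\Gamma_w\,dW+d\nu_w$, where $\nu_w\ge0$.
\end{itemize}

\begin{remark}\label{R1}
For $\lambda=\lambda'$, \eqref{mono} is the usual monotonicity condition $\M\ge0$. For
$|\lambda-\lambda'|\ge1$, it follows from \eqref{growth} after enlarging $c$. A source
$f\in L^{p'}(\Omega_T;W^{-1,p'}(D))$ can be written as $\Div F$ with $F\in L^{p'}(\Q)^d$ and
absorbed into $a$. With this convention the assumptions of \cite{STVZ} imply A$_1$--A$_5$, with
$\kappa(r)=\min(r,1)$, $b=0$ and $w=\psi$. So do those of \cite{STVZ2}, with $b$ their reaction
term and $w=0$.

Assumptions A$_2$ and A$_3$ also allow a flux with modulus $r\log(1/r)$ in $u$, and a noise which is
$\frac12$-H\"older in $u$. For $p=2$ they allow $a=m(\omega,t,x,u)\nabla u$, where $m\ge m_0>0$ is
bounded and $\frac12$-H\"older in $u$, together with a gradient noise whose Lipschitz constant is
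less than $\sqrt{2m_0}$.
\end{remark}

\subsection{Notion of solution}
\begin{definition}\label{Dsol}
A \emph{supersolution} (with initial value $u_0$) is a process $u\in\X_0$ such that $\cL u$ is a
non-negative measure. A \emph{solution} to \eqref{P} is a pair $(u,\mu)$, where $u$ is the least
supersolution with $u\ge\psi$ a.e.\ in $\Q$, and $\mu=\cL u$.
\end{definition}

If some supersolution lies above $\psi$, it can serve as $w$. Hence the domination in A$_5$ is
necessary for existence. Uniqueness is built into Definition \ref{Dsol}. For It\^o obstacles there
is also a direct way of saying that $\mu$ acts only on the contact set, and for this notion
uniqueness has to be proved.

\begin{definition}\label{Dsko}
Let $\psi\in\X_0$ be an It\^o process with coefficients $(A_\psi,B_\psi,\Gamma_\psi)$ and
$\psi(0)\le u_0$. For a supersolution $u\ge\psi$, put $v=u-\psi$ and
\begin{align*}
\cE_t(u)={}&\tfrac12\|v(t)\|^2-\tfrac12\|u_0-\psi(0)\|^2
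+\int_{Q_t}\Pi\big(\nabla v,a[u]-A_\psi,g[u]-\Gamma_\psi\big)\\
&-\int_{Q_t}v\,(b(u)-B_\psi)-\int_0^t\big(v,(g[u]-\Gamma_\psi)\,dW\big).
\end{align*}
We say that $u$ satisfies the \emph{Skorokhod condition} if $\cE_T(u)=0$ a.s.
\end{definition}

The quantity $\cE_t(u)$ is the work $\int_{[0,t]\times D}(u-\psi)\,d\mu$ of the reaction, read off
from the energy balance. In particular, by the energy theorem recalled in Section \ref{S2},
\begin{equation}\label{Ereg}
\cE_t(u)=-\int_0^t\langle\rho,u-\psi\rangle\,ds\qquad\text{if }\mu=-\rho\,dt
\text{ with }\rho\in L^{p'}(\Omega_T;W^{-1,p'}(D)).
\end{equation}
Thus Definition \ref{Dsko} extends the minimality condition of \cite{STVZ}.

\subsection{Main results and outline}
\begin{theorem}\label{T1}
Under A$_1$--A$_5$, Problem \eqref{P} has a unique solution $(u,\mu)$. If $\tilde u\ge\psi$ is a
supersolution with any initial value $\tilde u_0\in L^2(\Omega,\mathcal F_0;H)$, then
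\begin{equation}\label{L1}
\E\|(u-\tilde u)^+(t)\|_{L^1(D)}\le e^{Lt}\,\E\|(u_0-\tilde u_0)^+\|_{L^1(D)}
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume A$_1$--A$_4$, and let $\psi\in\X_0$ be any It\^o process with $\psi(0)\le u_0$. Then exactly
one supersolution $u\ge\psi$ satisfies the Skorokhod condition, namely the solution of Theorem
\ref{T1}. It belongs to $L^2(\Omega;C([0,T];H))$, and the solutions of the penalized problems
\eqref{pen} converge to it in this space.
\end{theorem}

\begin{theorem}\label{T3}
Assume A$_1$--A$_5$. If $\psi\in\X$ and $\cL\psi$ is a measure, then a.s.\
$0\le\mu\le(\cL\psi)^+$ on $[0,T]\times D$.
\end{theorem}

In Theorem \ref{T3} the obstacle may jump, it need not vanish on $\partial D$, and $\cL\psi$ may be
singular in space and in time. By Remark \ref{R1}, the next statement contains the main theorem of
\cite{STVZ}.

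\begin{cor}\label{C1}
Assume A$_1$--A$_4$. Let $\psi\in\X_0$ satisfy $\psi(0)\le u_0$ and
\[
d\psi=(\Div a[\psi]+b(\psi)-h^++h^-)\,dt+g[\psi]\,dW,
\]
where $h^\pm$ are non-negative elements of $L^{p'}(\Omega_T;W^{-1,p'}(D))$. Then there is exactly
one pair $(u,\rho)$ with $u\in\X_0\cap L^2(\Omega;C([0,T];H))$ and
$\rho\in L^{p'}(\Omega_T;W^{-1,p'}(D))$ such that
\[
\cL u=-\rho\,dt\ge0,\qquad u\ge\psi,\qquad\E\int_0^T\langle\rho,u-\psi\rangle\,dt=0 .
\]
Moreover, $0\le-\rho\le h^-$.
\end{cor}

\begin{theorem}\label{T4}
Let $\kappa$ be any concave modulus with $\int_0^1dr/\kappa(r)<\infty$, and let $u_0=0$. There are
coefficients satisfying A$_2$ with this $\kappa$, and A$_4$, for which the following holds.
\begin{itemize}
\item[i)] For $\psi=0$ one has $\cL\psi=0$, but two different supersolutions $u\ge\psi$ satisfy the
Skorokhod condition, and one of them violates \eqref{LS}.
\item[ii)] For some obstacle $\psi\le0$, there is no least supersolution above $\psi$.
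\end{itemize}
For every $p$ and $D$, the coefficients can be chosen deterministic, with $g=0$ and $b=0$. For
$p=2$ and a suitable stochastic basis, one can instead take $a(\lambda,\xi)=\xi$ and a
one-dimensional noise.
\end{theorem}

\begin{remark}
The solution of \cite{STVZ2} is the limit of the same penalization. By Theorem \ref{T2} it is
therefore continuous in $H$, and it is characterized by $\cE_T=0$. We do not claim that every pair
satisfying the capacitary definition of \cite{STVZ2} has $\cE_T=0$. Nor do we decide whether, when
A$_3$ fails, at least one supersolution always satisfies the Skorokhod condition.
\end{remark}

Section \ref{S2} contains the tools. The penalized problems are solved in Section \ref{S3}, and
Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}. Section \ref{S5} is devoted to
Theorem \ref{T3} and Corollary \ref{C1}, and Section \ref{S6} to Theorem \ref{T4}. Assumptions
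A$_1$--A$_4$ are in force in Sections \ref{S2}--\ref{S5}.

\section{It\^o's inequality \& monotonicity tools}\label{S2}

\subsection{Known results}
Besides standard facts of analysis and stochastic calculus, we use three results.

\smallskip\noindent
\emph{Monotone equations} \cite[Thm.~4.2.4]{LR}. Let $\mathcal A:\Omega_T\times V\to V'$ and
$\mathcal G:\Omega_T\times V\to L^2(D;\ell^2)$ be progressively measurable, with $\mathcal A$
hemicontinuous. Suppose that, for some $\alpha'>0$, $C\ge0$ and $F\in L^1(\Omega_T)$,
\begin{gather*}
2\langle\mathcal Av-\mathcal Av',v-v'\rangle+\|\mathcal Gv-\mathcal Gv'\|^2\le0,\qquad
\|\mathcal Av\|_{V'}^{p'}\le C\|v\|_V^p+F,\\
2\langle\mathcal Av,v\rangle+\|\mathcal Gv\|^2\le C\|v\|^2-\alpha'\|v\|_V^p+F .
\end{gather*}
Then $dv=\mathcal Av\,dt+\mathcal Gv\,dW$, $v(0)=u_0$, has a unique solution in
$L^p(\Omega_T;V)\cap L^2(\Omega;C([0,T];H))$.

\smallskip\noindent
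\emph{Energy theorem} \cite[Thm.~2.1]{GS}. Let $v_0,A,B,\Gamma$ be as in \eqref{diff}. Suppose that
$v\in L^p(\Omega_T;W_0^{1,p}(D))\cap L^2(\Q)$ satisfies the integrated form of \eqref{diff} with
$\nu=0$, in $V'$, for a.e.\ $(\omega,t)$. Then $v$ has a version with continuous paths in $H$, for
which the equation and It\^o's formula for $\|v\|^2$ hold for all $t$. By the
Burkholder-Davis-Gundy (BDG) inequality, this version belongs to $\X_0$.

\smallskip\noindent
\emph{Subsequence splitting} \cite[Sec.~5.2]{AK}. A bounded sequence in $L^1$ of a finite measure
space has a subsequence $(F_n)$ for which there are pairwise disjoint sets $E_n$ such that
$(F_n\one_{E_n^c})$ is uniformly integrable.

\subsection{It\^o's inequality}
Let $v=(v^1,\dots,v^m)$, where $v^i\in\X$ has a differential \eqref{diff} with data
$(A^i,B^i,\Gamma^i,\nu^i,v_0^i)$. Let $S\in C^2(\R^m)$ have a bounded Hessian, and denote its
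partial derivatives by $S_i$, $S_{ij}$. For $\phi\in C_c^\infty(D)$ or $\phi=1$, define
\begin{align*}
R_t(S,v,\phi)={}&\int_D\phi\,\big(S(v(t))-S(v_0)\big)
+\sum_{i,j}\int_{Q_t}\phi\,S_{ij}(v)\big(A^i\cdot\nabla v^j-\tfrac12\Gamma^i\cdot\Gamma^j\big)\\
&+\sum_i\int_{Q_t}S_i(v)\big(A^i\cdot\nabla\phi-\phi B^i\big)
-\sum_i\int_0^t\big(\phi S_i(v),\Gamma^i\,dW\big).
\end{align*}
Formally, $R_t=\sum_i\int_{[0,t]\times D}\phi S_i(v)\,d\nu^i$. By the BDG inequality, the last term
is a centered martingale and $\E\sup_t|R_t|<\infty$. We denote by $R_{t^-}$ the same expression
with $v(t)$ replaced by the weak limit $v(t^-)$.

\begin{lemma}\label{Lito}
Suppose that $v_0$ and all $v(t)$ take their values in a closed convex set $\mathcal C\subset\R^m$.
Let $\pi$ be a random measure such that, a.s.,
\[
\sum_iS_i(y)\,\nu^i\le\pi\qquad\text{for all }y\in\mathcal C .
\]
Let $0\le\phi\in C_c^\infty(D)$. Then, a.s., $t\mapsto\pi_t(\phi)-R_t(S,v,\phi)$ is non-negative and
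non-decreasing, and $R_{t^-}(S,v,\phi)\le\pi_{t^-}(\phi)$ for all $t$.

If $\pi=0$, $\nabla S(0)=0$ and all $v^i\in\X_0$, the same is true for $\phi=1$. If all $\nu^i$
vanish, then $R=0$ for these choices of $\phi$.
\end{lemma}

\begin{proof}
Let $\varrho_\eps$ be an even, non-negative mollifier with small support. A subscript $\eps$ denotes
convolution in $x$. Fix $x\in\supp\phi$, and put $K^i_t=\nu^i_t(\varrho_\eps(x-\cdot))$ and
$\bar K_t=\pi_t(\varrho_\eps(x-\cdot))$. Then $X=v_\eps(\cdot,x)$ is a $\mathcal C$-valued
c\`adl\`ag semimartingale, with
\[
X^i_t=v^i_{0,\eps}(x)+\int_0^t(\Div A^i_\eps+B^i_\eps)(x)\,ds+\int_0^t\Gamma_\eps^i(x)\,dW+K_t^i .
\]
In It\^o's formula for $S(X)$, the integrals with respect to $dK^i$ and the jump terms add up to
\begin{equation}\label{jump}
\sum_i\int_{[0,t]}\int_0^1S_i(X_{s^-}+r\Delta X_s)\,dr\,dK^i_s .
\end{equation}
By assumption, $\sum_iS_i(y)\,dK^i\le d\bar K$ for each $y\in\mathcal C$. Take densities with respect
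to $|d\bar K|+\sum_i|dK^i|$. Outside one null set, the inequality between densities holds for a
countable dense set of $y$, hence for all $y\in\mathcal C$. We may thus insert
$y=X_{s^-}+r\Delta X_s$. It follows that $\bar K_t$ minus \eqref{jump} is non-negative and
non-decreasing.

Multiply by $\phi(x)$, integrate over $D$ using the stochastic Fubini theorem, and integrate by parts
in the flux term. This shows that $\pi_t(\phi_\eps)-R_t(S,v_\eps,\phi)$, formed with the mollified
coefficients, is non-negative and non-decreasing. This process is c\`adl\`ag, and its left limit is
obtained by replacing $v(t)$ by $v(t^-)$ and $\pi_t$ by $\pi_{t^-}$.

Now let $\eps\to0$. For every $t$, $v_\eps(t)\to v(t)$ and $v_\eps(t^-)\to v(t^-)$ in
$L^2(\supp\phi)$. On $\Omega_T\times\supp\phi$, the functions $\nabla v_\eps$, $A_\eps$, $B_\eps$,
$\Gamma_\eps$ converge strongly in $L^p$, $L^{p'}$, $L^2$, $L^2$ respectively. Moreover,
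$S_i(v_\eps)$ converges in $L^p\cap L^2$, and $S_{ij}(v_\eps)$ converges boundedly in measure. So,
along a subsequence, all the integral terms converge a.s.\ uniformly in $t$. This proves the first
assertion.

For the second one, take cut-off functions $0\le\phi_k\le1$ in $C_c^\infty(D)$, equal to $1$ where
$\dist(x,\partial D)\ge2/k$, with $|\nabla\phi_k|\le Ck$. Since $|S_i(v)|\le C|v|$, Hardy's
inequality $\|v/\dist(\cdot,\partial D)\|_{L^p}\le C\|\nabla v\|_{L^p}$ gives
$S_i(v)\nabla\phi_k\to0$ in $L^p(\Q)$. The other terms converge by dominated convergence. The last
assertion follows by considering $\pm S$.
\end{proof}

For $k>0$ let $\theta_k(r)=(1-|r|/k)^+$.

\begin{lemma}\label{Ltrunc}
Let $v\in\X$ satisfy \eqref{diff} with $v_0=0$. Let $0\le\phi\in C_c^\infty(D)$ and $K=\supp\phi$.
Then
\[
\int_\Q\phi\,\theta_k(v)\,\Pi(\nabla v,A,\Gamma)
\le C_\phi\,k\;\E\Big[\int_0^T\!\!\int_K(|A|+|B|)+|\nu|([0,T]\times K)\Big].
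\]
\end{lemma}

\begin{proof}
Define $S$ by $S''=\theta_k$ and $S(0)=S'(0)=0$. Then $S\ge0$ and $|S'|\le k$. Apply Lemma
\ref{Lito} with $\pi=k|\nu|$ and take the expectation at $t=T$.
\end{proof}

\subsection{Comparison}
By A$_3$, for each $j\ge1$ there is $\eta_j\in C^2(\R)$, vanishing on $(-\infty,0]$, such that
\begin{equation}\label{eta}
\supp\eta_j''\subset(0,1/j),\qquad0\le\eta_j''\le\frac1{j\kappa},\qquad\int_\R\eta_j''=1 .
\end{equation}
Then $r^+-1/j\le\eta_j(r)\le r^+$, $0\le\eta_j'\le1$ and $\eta_j'\to\one_{(0,\infty)}$. By
\eqref{mono},
\begin{equation}\label{etaM}
\eta_j''(u-\tilde u)\,\M[u,\tilde u]\ge-\frac cj\big(\Lambda+N[u]+N[\tilde u]\big).
\end{equation}

\begin{lemma}\label{Lcomp}
Let $u,\tilde u\in\X_0$ satisfy \eqref{diff} with data $(a[u],B,g[u],\nu,u_0)$ and
$(a[\tilde u],\tilde B,g[\tilde u],\tilde\nu,\tilde u_0)$. Suppose that
$B-\tilde B\le L(u-\tilde u)$ on $\{u>\tilde u\}$. Suppose also that
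$R_t(\eta_j,u-\tilde u,1)\le0$ for all $j$ and $t$; this is the case if $\nu\le\tilde\nu$. Then
\eqref{L1} holds.
\end{lemma}

\begin{proof}
If $\nu\le\tilde\nu$, Lemma \ref{Lito} applies with $\pi=0$, because $\eta_j'\ge0$. Put
$v=u-\tilde u$. Taking the expectation in $R_t\le0$ and using \eqref{etaM}, we get
\[
\E\int_D\eta_j(v(t))\le\E\int_Dv_0^++\frac Cj+L\,\E\int_{Q_t}v^+ .
\]
Let $j\to\infty$ and apply Gronwall's lemma.
\end{proof}

\subsection{Coercivity and Minty's argument}
By \eqref{growth}, \eqref{coer} and Young's inequality, for each $\eps>0$ there is $C_\eps$ such that,
for all $z=(\lambda,\xi)$ and all $(\xi',A',\Gamma')$,
\begin{equation}\label{shift}
\Pi\big(\xi-\xi',a(z)-A',g(z)-\Gamma'\big)\ge\frac\alpha2|\xi|^p-\eps|\lambda|^p
-C_\eps\big(\Lambda+|\lambda|^2+|\xi'|^p+|A'|^{p'}+|\Gamma'|^2\big).
\end{equation}

In the next lemma, \emph{admissible weights} are measurable functions $0\le\vartheta_n\le1$ on $\Q$
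such that $\vartheta_n\to1$ in measure and $\vartheta_n(|\lambda_n|^p+|\lambda_n|^2)$ is uniformly
integrable.

\begin{lemma}\label{Lminty}
Let $\lambda_n\to\lambda$ in measure on $\Q$, with $\lambda\in L^p(\Q)\cap L^2(\Q)$. Let
$\xi_n\wto\xi$ in $L^p$, $a_n=a(\lambda_n,\xi_n)\wto A$ in $L^{p'}$ and
$g_n=g(\lambda_n,\xi_n)\wto\Gamma$ in $L^2$. Put $\Pi_n=\Pi(\xi_n-\xi,a_n-A,g_n-\Gamma)$.
\begin{itemize}
\item[i)] For admissible weights, bounded $\phi\ge0$ and $\zeta\in L^p(\Q)^d$,
\[
\liminf_n\int_\Q\phi\,\vartheta_n\Pi_n\ge
-\int_\Q\phi\,\Pi\big(\xi-\zeta,A-a(\lambda,\zeta),\Gamma-g(\lambda,\zeta)\big).
\]
\item[ii)] Suppose that for every $0\le\phi\in C_c^\infty(D)$ and $\delta>0$ there are admissible
weights for which the left-hand side is at most $\delta$. Then $A=a(\lambda,\xi)$ and
$\Gamma=g(\lambda,\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_n^\zeta=a(\lambda_n,\zeta)$ and $g_n^\zeta=g(\lambda_n,\zeta)$. Expanding
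$\M((\lambda_n,\xi_n),(\lambda_n,\zeta))\ge0$ gives
\[
0\le\Pi_n+(a_n-A)\cdot(\xi-\zeta)+(A-a_n^\zeta)\cdot(\xi_n-\zeta)
-(g_n-\Gamma)\cdot(\Gamma-g_n^\zeta)-\tfrac12|\Gamma-g_n^\zeta|^2 .
\]
By \eqref{growth} and Vitali's theorem, $\vartheta_na_n^\zeta\to a(\lambda,\zeta)$ in $L^{p'}$ and
$\vartheta_n^{1/2}g_n^\zeta\to g(\lambda,\zeta)$ in $L^2$. Multiplying by $\phi\vartheta_n$ and
integrating, we obtain i).

Under the assumption of ii), we get
$\int_\Q\phi\,\Pi(\xi-\zeta,A-a(\lambda,\zeta),\Gamma-g(\lambda,\zeta))\ge0$ for all $\zeta$. The
choice $\zeta=\xi$ gives $\Gamma=g(\lambda,\xi)$. Next, drop the non-positive quadratic term, take
$\zeta=\xi-s\zeta'$, divide by $s$ and let $s\downarrow0$. This gives $A=a(\lambda,\xi)$.
\end{proof}

\section{Penalization \& existence of approximate solutions}\label{S3}

\subsection{The equation without obstacle}
\begin{prop}\label{Pfree}
There is a unique It\^o process $u\in\X_0$ with $\cL u=0$. Its paths are continuous in $H$.
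\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{Lcomp}. We prove existence in four steps.

\smallskip\noindent\emph{Step 1: a delayed equation.}
Let $\cT_n$ be the truncation at levels $\pm n$, and let $0<\tau<\min(1,T)$. With the convention
$u(t)=0$ for $t<0$, consider
\begin{equation}\label{delay}
du=\big(\Div a(\lambda,\nabla u)+\cT_nb(\lambda)\big)dt+g(\lambda,\nabla u)\,dW,\quad
\lambda(t)=\cT_nu(t-\tau),\quad u(0)=u_0 .
\end{equation}
On each successive interval of length $\tau$, the function $\lambda$ is known and bounded. The
result on monotone equations then applies, by A$_2$ and the inequality
$\|v\|_V^p\le C(\|\nabla v\|_{L^p}^p+\|v\|^2+1)$. Hence \eqref{delay} has a solution in $\X_0$.

We have $\int_{Q_t}|\lambda|^s\le\int_{Q_t}|u|^s$ for $s\in\{2,p\}$. It\^o's formula for $\|u\|^2$,
\eqref{shift} with $(\xi',A',\Gamma')=0$ and $\eps$ small, Poincar\'e's inequality and Gronwall's
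lemma therefore give
\begin{equation}\label{est0}
\sup_t\E\|u(t)\|^2+\int_\Q\big(N[u]+N(\lambda,\nabla u)\big)\le C,
\end{equation}
with $C$ independent of $n$ and $\tau$.

\smallskip\noindent\emph{Step 2: choice of the delay.}
Let $Y=H^{-s}(D)$ with $s>1+d/2$. By \eqref{delay}, \eqref{est0} and It\^o's isometry,
\[
\E\int_\tau^T\|u(t)-u(t-\tau)\|_Y\,dt\le C\sqrt\tau .
\]
Since $W^{1,p}_0(D)$ is compactly embedded in $L^1(D)\subset Y$, we have
$\|v\|_{L^1}\le\eps\|\nabla v\|_{L^p}+C_\eps\|v\|_Y$. It follows that
$\|u-u(\cdot-\tau)\|_{L^1(\Q)}\le C\eps+C_\eps\sqrt\tau$.

Let $r=\max(2,p)$. Since $|\lambda-\cT_nu|\le2n$, we can choose $\tau=\tau_n$ so small that the
corresponding pair $(u_n,\lambda_n)$ satisfies
\[
e_n:=|\lambda_n-\cT_nu_n|\to0\quad\text{in }L^r(\Q).
\]
Put $z_n=(\lambda_n,\nabla u_n)$ and $B_n=\cT_nb(\lambda_n)$. By \eqref{est0} and the inequality
$|\cT_ny-y|\le y^2/n$,
\begin{equation}\label{close}
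|\lambda_n|\le|u_n|+e_n,\qquad\lambda_n-u_n\to0\ \text{ and }\ B_n-b(u_n)\to0\ \text{ in }L^1(\Q).
\end{equation}

\smallskip\noindent\emph{Step 3: a subsequence is Cauchy in $L^1(\Q)$.}
Apply subsequence splitting to $(N[u_n])$. For $n\ne m$ the sets $E_n$ and $E_m$ are disjoint, so
\[
\min(N[u_n],N[u_m])\le N[u_n]\one_{E_n^c}+N[u_m]\one_{E_m^c}.
\]
Consequently, along the subsequence, the family
\[
Z_{nm}=\Lambda+\min(N[u_n],N[u_m])+e_n^r+e_m^r,\qquad n\ne m,
\]
is uniformly integrable. We claim that
\begin{equation}\label{key}
\M(z_n,z_m)\ge-C\,\kappa(|\lambda_n-\lambda_m|)\,Z_{nm}\qquad\text{on }\{|u_n-u_m|\le1\}.
\end{equation}
By symmetry, consider a point where $N[u_m]\le N[u_n]$. There \eqref{close} gives
$|\lambda_n|\le|u_m|+1+e_n$, and hence $N(z_m)+|\lambda_n|^p+|\lambda_n|^2\le CZ_{nm}$. By
\eqref{shift} and \eqref{growth},
\[
\M(z_n,z_m)\ge\tfrac\alpha2|\nabla u_n|^p-CZ_{nm}.
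\]
So either $\M(z_n,z_m)\ge0$, or $N(z_n)\le CZ_{nm}$. In the second case \eqref{key} follows from
\eqref{mono}. The claim is proved.

Let $v=u_n-u_m$ and $\delta_{nm}=|\kappa(|\lambda_n-\lambda_m|)-\kappa(|v|)|$. A modulus is bounded
and uniformly continuous. By \eqref{close}, $\delta_{nm}$ is thus bounded and tends to $0$ in measure
as $n,m\to\infty$. Hence $\int_\Q\delta_{nm}Z_{nm}\to0$. The identity $R_t(\eta_j,v,1)=0$, together
with \eqref{eta} and \eqref{key}, yields
\begin{align*}
\E\int_Dv^+(t)\le{}&\frac{|D|}j+C\int_\Q\Big(\frac1j+\|\eta_j''\|_\infty\delta_{nm}\Big)Z_{nm}
+L\,\E\int_{Q_t}v^+\\
&+\|B_n-b(u_n)\|_{L^1(\Q)}+\|B_m-b(u_m)\|_{L^1(\Q)} .
\end{align*}
Apply Gronwall's lemma, let $n,m\to\infty$, and then let $j\to\infty$. Since $n$ and $m$ play
symmetric roles, $(u_n)$ is a Cauchy sequence in $L^1(\Q)$.

\smallskip\noindent\emph{Step 4: passage to the limit.}
Let $u$ be the limit. Along a further subsequence, $u_n\wto u$ in $L^p(\Omega_T;W^{1,p}_0(D))$ and in
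$L^2(\Q)$, $a(z_n)\wto A$ in $L^{p'}$, $g(z_n)\wto\Gamma$ in $L^2$, and $B_n\wto b(u)$ in $L^2$. The
integrated equation is linear in these quantities, so it passes to the weak limit. By the energy
theorem, $u$ is a continuous It\^o process in $\X_0$ with coefficients $(A,b(u),\Gamma)$ and initial
value $u_0$.

Lemma \ref{Ltrunc}, applied to $u_n-u$, gives
\[
\int_\Q\phi\,\theta_k(u_n-u)\,\Pi\big(\nabla u_n-\nabla u,a(z_n)-A,g(z_n)-\Gamma\big)\le C_\phi k .
\]
The weights $\theta_k(u_n-u)$ are admissible, because $|\lambda_n|\le|u|+k+e_n$ wherever they are
non-zero. As $k$ is arbitrary, Lemma \ref{Lminty} gives $A=a[u]$ and $\Gamma=g[u]$.
\end{proof}

\subsection{Penalization}
Assume A$_5$. Since $\psi^+\le w^+\in L^2(\Q)$, the function
$\lambda\mapsto b(\lambda)+n(\psi-\lambda)^+$ satisfies A$_4$ with constant $L+n$. By Proposition
\ref{Pfree}, for every $n\ge1$ there is a unique It\^o process $u_n\in\X_0$ such that
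\begin{equation}\label{pen}
du_n=\big(\Div a[u_n]+b(u_n)+\mu_n\big)dt+g[u_n]\,dW,\qquad\mu_n=n(\psi-u_n)^+,\qquad u_n(0)=u_0 .
\end{equation}
From now on, $u_n$ denotes this process.

\begin{lemma}\label{Lmon}
Almost surely, $u_n(t)\le u_{n+1}(t)$ for all $t$. If $\tilde u\ge\psi$ is a supersolution with
initial value $\tilde u_0$, then \eqref{L1} holds with $u_n$ in place of $u$.
\end{lemma}

\begin{proof}
We have $\mu_n\le\mu_{n+1}$ on $\{u_n>u_{n+1}\}$, and $\mu_n=0$ on $\{u_n>\tilde u\}$. So Lemma
\ref{Lcomp} applies in both cases, with the constant $L$.
\end{proof}

\section{Existence of a solution for the obstacle problem}\label{S4}

\subsection{\textit{A priori} estimates with respect to $n$}
\begin{lemma}\label{Lest}
There are constants $C$ and $C_K$, independent of $n$, such that for every compact $K\subset D$
\[
\E\sup_t\|u_n(t)\|^2+\int_\Q\big(N[u_n]+|a[u_n]|^{p'}+|g[u_n]|^2\big)\le C,\qquad
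\E\int_0^T\!\!\int_K\mu_n\le C_K .
\]
\end{lemma}

\begin{proof}
Put $y_n=u_n-w$, and include $\mu_n$ in the drift of $y_n$. The measure in the differential of $y_n$
is then $-\nu_w$ for every $n$. By Lemma \ref{Lmon}, the pair $(y_n,y_1)$ takes its values in
$\mathcal C=\{(r,s):r\ge s\}$. For $S(r,s)=r^2-s^2$ we have, on $\mathcal C$,
\[
(S_1+S_2)(-\nu_w)=-2(r-s)\,\nu_w\le0 .
\]
Lemma \ref{Lito} therefore gives
\[
R_t(r^2,y_n,1)\le R_t(r^2,y_1,1)\le Z:=\sup_t|R_t(r^2,y_1,1)|,
\]
where $Z\in L^1(\Omega)$ does not depend on $n$. Since $\psi\le w$, we also have $\mu_ny_n\le0$. Thus
\begin{align*}
\|y_n(t)\|^2&+2\int_{Q_t}\Pi\big(\nabla y_n,a[u_n]-A_w,g[u_n]-\Gamma_w\big)\\
&\le\|u_0-w(0^-)\|^2+Z+2\int_{Q_t}y_n(b(u_n)-B_w)+2\int_0^t\big(y_n,(g[u_n]-\Gamma_w)\,dW\big).
\end{align*}
Take the expectation, and use \eqref{shift} with $\eps$ small, Poincar\'e's inequality and Gronwall's
lemma. This bounds $\int_\Q N[u_n]$, and \eqref{growth} then bounds $a[u_n]$ and $g[u_n]$. The bound
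on the supremum follows from the same inequality and the BDG inequality. Finally, test \eqref{pen}
with $0\le\phi\in C_c^\infty(D)$ equal to $1$ on $K$, and take the expectation at $t=T$. This gives
the bound on $\mu_n$.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{T1}]
Set $\hat u(t)=\sup_nu_n(t)$. By Lemmas \ref{Lmon} and \ref{Lest} and monotone convergence,
\[
\E\sup_t\|\hat u(t)\|^2<\infty,\qquad\hat u\in L^p(\Omega_T;W_0^{1,p}(D)).
\]
Since $|u_n|\le|u_1|+|\hat u|$, we have $u_n\to\hat u$ in $L^p(\Q)\cap L^2(\Q)$ and, a.s.,
$u_n(t)\to\hat u(t)$ in $H$ for all $t$. Also $\nabla u_n\wto\nabla\hat u$ in $L^p$. As
$(\psi-\hat u)^+\le\mu_n/n$, Lemma \ref{Lest} gives $\hat u\ge\psi$ a.e. Along a subsequence,
$a[u_n]\wto A$ in $L^{p'}$ and $g[u_n]\wto\Gamma$ in $L^2$.

\smallskip\noindent\emph{The reaction measure.}
Define the distribution-valued process
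\[
\hat K_t=\hat u(t)-u_0-\int_0^t(\Div A+b(\hat u))\,ds-\int_0^t\Gamma\,dW .
\]
By Mazur's lemma, some convex combinations of the pairs $(a[u_m],g[u_m])$, $m\ge n$, converge
strongly to $(A,\Gamma)$. Along a subsequence, the corresponding time integrals and stochastic
integrals converge a.s., uniformly in $t$. By \eqref{pen}, the same convex combinations of
$\int_0^t\mu_m\,ds$ then converge to $\hat K_t$ in $\mathcal D'(D)$, a.s.\ for all $t$. Hence, a.s.,
$t\mapsto\langle\hat K_t,\phi\rangle$ is non-decreasing for every $0\le\phi\in C_c^\infty(D)$, and
$\hat K_0=0$.

Extend $\hat K$ as a constant before $0$ and after $T$. Its time derivative is a non-negative
distribution, that is, a non-negative Radon measure $\mu$ on $[0,T]\times D$. Being bounded in $H$,
the path $\hat u$ has weak one-sided limits at every time. Put $u(t)=\hat u(t^+)$ for $t<T$, and
$u(T)=\hat u(T)$. Then $u=\hat u$ outside a countable set of times, $u\in\X_0$, and
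\[
du=(\Div A+b(u))\,dt+\Gamma\,dW+d\mu,\qquad u(0^-)=u_0 .
\]
This equation also shows that $\E\mu([0,T]\times K)<\infty$ for compact $K\subset D$.

For $\phi\ge0$, the function $(\hat u(\cdot),\phi)$ is a supremum of continuous functions. It is also
the sum of a continuous function and a non-decreasing one. It is therefore left-continuous.
Consequently,
\begin{equation}\label{left}
\hat u(t)=u(t^-)\ \text{ for all }t\in[0,T],\qquad\mu(\{T\}\times D)=0 .
\end{equation}

\smallskip\noindent\emph{Identification of $A$ and $\Gamma$.}
Apply Lemma \ref{Ltrunc} to $u_n-u$. Here $B=b(u_n)-b(u)+\mu_n$ and $\nu=-\mu$. By Lemma \ref{Lest},
\[
\int_\Q\phi\,\theta_k(u_n-u)\,\Pi\big(\nabla u_n-\nabla u,a[u_n]-A,g[u_n]-\Gamma\big)\le C_\phi k .
\]
The weights are admissible, since $u_n$ converges in $L^p\cap L^2$. Lemma \ref{Lminty} gives
$A=a[u]$ and $\Gamma=g[u]$. Thus $u$ is a supersolution above $\psi$, and for the whole sequence
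\begin{equation}\label{weak}
\nabla u_n\wto\nabla u\ \text{ in }L^p,\qquad a[u_n]\wto a[u]\ \text{ in }L^{p'},\qquad
g[u_n]\wto g[u]\ \text{ in }L^2 .
\end{equation}

\smallskip\noindent\emph{Minimality.}
By Lemma \ref{Lmon} and monotone convergence, \eqref{L1} holds for $\hat u$. The map
$v\mapsto\|v^+\|_{L^1}$ is weakly lower semicontinuous on $H$. Taking right limits and using Fatou's
lemma, we obtain \eqref{L1} for $u$. For $\tilde u_0=u_0$, this says that $u$ is the least
supersolution above $\psi$.
\end{proof}

\subsection{The Skorokhod condition}
\begin{proof}[Proof of Theorem \ref{T2}]
Assumption A$_5$ holds with $w=\psi$, and $\psi$ is continuous in $H$. Let $u\ge\psi$ be any
supersolution and $v=u-\psi$. Then $v(0^-)\ge0$. Also $v(t)\ge0$ for $t<T$ by right continuity, and
$v(T)\ge v(T^-)\ge0$. Note that $\cE_t(u)=R_t(r^2/2,v,1)$. By Lemma \ref{Lito} with $S=-r^2/2$ and
$\mathcal C=[0,\infty)$,
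\begin{equation}\label{Epos}
\cE_t(u)\text{ is non-negative and non-decreasing,}\qquad\cE_{t^-}(u)\ge0 .
\end{equation}

\smallskip\noindent\emph{The least supersolution satisfies the Skorokhod condition.}
Let $u$ be the solution of Theorem \ref{T1} and $v_n=u_n-\psi$. Since $\mu_nv_n\le0$, It\^o's formula
gives
\[
\tfrac12\E\|v_n(T)\|^2+\int_\Q\Pi\big(\nabla v_n,a[u_n]-A_\psi,g[u_n]-\Gamma_\psi\big)
\le\tfrac12\E\|u_0-\psi(0)\|^2+\int_\Q v_n(b(u_n)-B_\psi).
\]
The first and the last term converge to the corresponding terms for $u$. The integrand on the left
equals
\[
\M[u_n,u]+\Pi\big(\nabla v,a[u]-A_\psi,g[u]-\Gamma_\psi\big)
\]
plus terms whose integrals tend to $0$ by \eqref{weak}. Lemma \ref{Lminty}\,i), with
$\phi=\vartheta_n=1$ and $\zeta=\nabla u$, gives $\liminf_n\int_\Q\M[u_n,u]\ge0$. Hence
$\E\,\cE_T(u)\le0$, and \eqref{Epos} shows that $\cE(u)$ vanishes identically.

\smallskip\noindent\emph{The converse.}
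Let $u\ge\psi$ be a supersolution with $\cE_T(u)=0$, so that $\cE(u)=0$ by \eqref{Epos}. Let
$\tilde u\ge\psi$ be any supersolution. Put $c_j=\|\eta_j''\|_\infty$ and
$S(r,s)=\eta_j(r-s)-c_jr^2/2$. On $\mathcal C=[0,\infty)^2$,
\begin{equation}\label{trick}
S_1=\eta_j'(r-s)-c_jr\le0,\qquad S_2=-\eta_j'(r-s)\le0 .
\end{equation}
Lemma \ref{Lito}, applied to $(u-\psi,\tilde u-\psi)$ with $\pi=0$, gives
\[
R_t(\eta_j,u-\tilde u,1)\le c_j\,\cE_t(u)=0 .
\]
By Lemma \ref{Lcomp}, $u\le\tilde u$. Thus $u$ is the least supersolution above $\psi$.

\smallskip\noindent\emph{Continuity.}
Since $\cE(u)=0$, the function $t\mapsto\|v(t)\|$ is continuous. From
$\cE_{t^-}(u)\ge0=\cE_t(u)$ we get $\|v(t^-)\|\ge\|v(t)\|$. On the other hand,
$0\le v(t^-)\le v(t)$ because $\mu\ge0$. Hence $v(t^-)=v(t)$ for all $t\in[0,T]$. So $v$ is weakly
continuous with continuous norm, and $u$ is continuous in $H$.

By \eqref{left}, the continuous functions $t\mapsto\|u(t)-u_n(t)\|$ decrease to $0$. Dini's theorem
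and dominated convergence give $u_n\to u$ in $L^2(\Omega;C([0,T];H))$.
\end{proof}

\section{Lewy-Stampacchia's inequalities}\label{S5}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{T3}]
Put $\nu=\cL\psi$, $v_n=\psi-u_n$ and $\psi_n=\min(u_n,\psi)=\psi-v_n^+$. Then $v_n(0^-)=0$ and
\[
dv_n=\big(\Div(a[\psi]-a[u_n])+b(\psi)-b(u_n)-\mu_n\big)dt+(g[\psi]-g[u_n])\,dW+d\nu .
\]
Since $u_n\to u\ge\psi$, we have $\psi_n\to\psi$ in $L^p(\Q)\cap L^2(\Q)$. By Lemma \ref{Lest},
$\nabla\psi_n\wto\nabla\psi$ in $L^p$. Along a subsequence, $a[\psi_n]\wto A'$ in $L^{p'}$ and
$g[\psi_n]\wto\Gamma'$ in $L^2$.

Let $\mathcal I\subset L^1(\Omega\times(0,T))$ be the set of classes of processes with non-negative,
non-decreasing paths. This set is convex and closed, hence weakly closed. Fix
$0\le\phi\in C_c^\infty(D)$.

\smallskip\noindent\emph{Step 1: an inequality of Kato type.}
Since $0\le\eta_j'\le1$, Lemma \ref{Lito} gives $\nu_t^+(\phi)-R_t(\eta_j,v_n,\phi)\in\mathcal I$. By
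\eqref{etaM}, we stay in $\mathcal I$ if we add
\[
\int_{Q_t}\phi\,\Big(\eta_j''(v_n)\M[\psi,u_n]+\frac cj\big(\Lambda+N[\psi]+N[u_n]\big)\Big).
\]
This cancels the term containing $\eta_j''$. Now let $j\to\infty$. We have $\mu_n=0$ on
$\{v_n\le0\}$, and $\one_{\{v_n>0\}}(a[\psi]-a[u_n])=a[\psi]-a[\psi_n]$, with similar identities for
$b$ and $g$. We find that
\begin{align*}
Y^n_t={}&\nu^+_t(\phi)-\int_{Q_t}\phi\mu_n-(v_n^+(t),\phi)
-\int_{Q_t}(a[\psi]-a[\psi_n])\cdot\nabla\phi\\
&+\int_{Q_t}\phi\,(b(\psi)-b(\psi_n))+\int_0^t\big(\phi,(g[\psi]-g[\psi_n])\,dW\big)
\end{align*}
belongs to $\mathcal I$.

\smallskip\noindent\emph{Step 2: the limit of the noise.}
By \eqref{pen} and \eqref{weak}, $\int_{Q_t}\phi\mu_n\wto\mu_t(\phi)$ in $L^1(\Omega\times(0,T))$.
Hence
\begin{equation}\label{Y}
Y_t=\nu^+_t(\phi)-\mu_t(\phi)-\int_{Q_t}(a[\psi]-A')\cdot\nabla\phi
+\int_0^t\big(\phi,(g[\psi]-\Gamma')\,dW\big)
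\end{equation}
belongs to $\mathcal I$. Being right-continuous, $Y$ is itself non-negative and non-decreasing on
$[0,T)$. The stochastic integral in \eqref{Y} is therefore a continuous martingale of finite
variation on compact subintervals of $[0,T)$, so it vanishes. As $\phi$ is arbitrary,
$\Gamma'=g[\psi]$.

\smallskip\noindent\emph{Step 3: the limit of the flux.}
Lemmas \ref{Ltrunc} and \ref{Lest} give $\int_\Q\phi\,\theta_k(v_n)\M[\psi,u_n]\le Ck$, with $C$
independent of $n$ and $k$. By \eqref{mono}, the part of this integral over $\{v_n\le0\}$ is at least
$-C\kappa(k)$. Consequently,
\[
\int_\Q\phi\,\theta_k(v_n^+)\,\M[\psi_n,\psi]\le C(k+\kappa(k)).
\]
The weights $\theta_k(v_n^+)$ are admissible for $\lambda_n=\psi_n$. Since $\Gamma'=g[\psi]$,
\[
\Pi\big(\nabla\psi_n-\nabla\psi,a[\psi_n]-A',g[\psi_n]-\Gamma'\big)
=\M[\psi_n,\psi]+(a[\psi]-A')\cdot(\nabla\psi_n-\nabla\psi).
\]
The integral of the last term against $\phi\,\theta_k(v_n^+)$ tends to $0$ as $n\to\infty$. As $k$ is
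arbitrary, Lemma \ref{Lminty} gives $A'=a[\psi]$.

Now \eqref{Y} says that $\nu_t^+(\phi)-\mu_t(\phi)$ is non-negative and non-decreasing on $[0,T)$.
Letting $\phi$ run through a countable dense family of non-negative test functions, we get
$\mu\le\nu^+$ on $[0,T)\times D$ a.s. By \eqref{left}, $\mu$ does not charge $\{T\}\times D$.
\end{proof}

\subsection{The order dual case}
\begin{proof}[Proof of Corollary \ref{C1}]
For a.e.\ $(\omega,t)$, $h^\pm(\omega,t)$ is a non-negative distribution. So $h^\pm\,dt$ are
non-negative random measures, and
\[
\cL\psi=\delta_0\otimes(\psi(0)-u_0)\,dx-h^+dt+h^-dt\le h^-dt .
\]
Let $(u,\mu)$ be the solution of Theorem \ref{T1}. Theorem \ref{T3} gives $0\le\mu\le h^-dt$. In
particular, $\mu$ does not charge $\{0,T\}\times D$. For $\varphi\in C_c^\infty(Q_T)$,
\[
\Big|\int\varphi\,d\mu\Big|\le\int_0^T\langle h^-,|\varphi|\rangle\,dt
\le\|h^-\|_{L^{p'}(0,T;W^{-1,p'})}\|\nabla\varphi\|_{L^p(Q_T)} .
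\]
Thus $\mu=-\rho\,dt$ with $\|\rho\|_{L^{p'}(0,T;W^{-1,p'})}\le\|h^-\|_{L^{p'}(0,T;W^{-1,p'})}$ a.s.
The process $\rho$ has a predictable version, because each $\mu_t(\phi)$ is adapted and absolutely
continuous.

By \eqref{Ereg} and \eqref{Epos}, the condition $\E\int_0^T\langle\rho,u-\psi\rangle\,dt=0$ is
equivalent to the Skorokhod condition. Existence, uniqueness and continuity now follow from Theorem
\ref{T2}.
\end{proof}

\section{Optimality of the Osgood condition}\label{S6}

We prove Theorem \ref{T4}. By concavity, $\kappa$ is subadditive, and $s\kappa(r/s)\le\kappa(r)$ for
$0<s\le1$. In both examples we shall have $a(0,0)=0$, $g(0,0)=0$ and $b(0)=0$, so that $\cL0=0$. We
shall construct $U\in\X_0$ such that
\begin{equation}\label{goal}
\cL U=0,\qquad\mu:=\cL(U^+)\ge0,\qquad\mu\not\equiv0\ \text{ on }[0,T)\times D,\qquad
\cE_T(U^+)=0\ \text{ for }\psi=0 .
\end{equation}
This is sufficient. For $\psi=0$, both $0$ and $U^+$ satisfy the Skorokhod condition, and $U^+$
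violates \eqref{LS}. This proves i).

For $\psi=\min(U,0)$, both $0$ and $U$ are supersolutions above $\psi$, so a least one would have to
equal $\psi$. But the coefficients are local, which gives $\cL\psi=\cL U+\cL0-\cL(U^+)=-\mu$. So
$\psi$ is not a supersolution. This proves ii).

\subsection{A deterministic example}
Write $x=(x_1,x')$. After a translation, $[-\delta,\delta]^d\subset D$ for some $\delta>0$. Define
\[
\Phi(s)=\int_0^s\kappa(r)^{\frac1{p-1}}dr,\qquad
\gamma(x_1)=\Phi^{-1}\big(\min(|x_1|,\delta-|x_1|)^+\big),\qquad\chi(x')=(\delta-|x'|)^+ .
\]
If $d=1$, omit $\chi$ in what follows. Almost everywhere on $(-\delta,\delta)$ we have
$|\gamma'|^p=\kappa(\gamma)^{-p'}$, and a change of variables gives
\begin{equation}\label{finite}
\int_{-\delta}^\delta|\gamma'|^p=\int_{-\delta}^\delta\kappa(\gamma)^{-p'}
=4\int_0^{\Phi^{-1}(\delta/2)}\frac{dr}{\kappa(r)}<\infty .
\end{equation}
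Define $\tau(t)$ by $\int_0^{\tau(t)}dr/\kappa(r)=t$. Then $\tau(0)=0$, $\tau'=\kappa(\tau)$, and
$\tau(t)>0$ for $t>0$. Set
\[
U(t,x)=\sgn(x_1)\min\big(\gamma(x_1),\tau(t),\chi(x')\big),\qquad
J(t,x)=\int_{-\infty}^{x_1}\partial_tU(t,s,x')\,ds .
\]
Then $U\in\X_0$, $U(0)=0$ and $|\nabla U|\le m(x):=1+|\gamma'(x_1)|$, with $m\in L^p(D)$. Moreover,
\[
\partial_1J=\partial_tU=\sgn(x_1)\,\kappa(\tau)\,\one_{\{\tau<\min(\gamma,\chi)\}} .
\]
As $\partial_tU$ is odd in $x_1$, we have $-\delta\kappa(\tau)\le J\le0$. Also $J$ vanishes unless
$|x_1|<\delta$ and $\tau<\chi$. Hence $|U|=\min(\gamma,\tau)>0$ a.e.\ on $\{J\ne0\}$, and on this set
\[
\frac{|J|}{\kappa(|U|)}\le l(x):=\delta\Big(1+\frac{\sup\kappa}{\kappa(\gamma(x_1))}\Big)
\one_{\{|x_1|<\delta\}} .
\]
By \eqref{finite}, $l\in L^{p'}(D)$. With $\mathbf e_1$ the first basis vector, define
\[
a(t,x,\lambda,\xi)=\big((|\xi|-m(x))^+\big)^{p-1}\frac\xi{|\xi|}
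+J(t,x)\min\Big(\frac{\kappa(|\lambda|)}{\kappa(|U(t,x)|)},1\Big)\mathbf e_1,
\]
where the second term is $0$ if $J=0$. The first term is the gradient of the convex function
$\frac1p((|\xi|-m)^+)^p$. The second term is bounded, and
\[
|a(\lambda,\xi)-a(\lambda',\xi)|\le l(x)\,\kappa(|\lambda-\lambda'|).
\]
So A$_2$ holds with $g=0$ and $\Lambda=1+m^p+l^{p'}$. Take $b=0$.

We have $a[U]=J\mathbf e_1$, which gives $\cL U=0$. Next, $U^+=U\one_{\{x_1>0\}}$ and
$a[U^+]=J\one_{\{x_1>0\}}\mathbf e_1$. Therefore
\[
\cL(U^+)=-J(t,0,x')\,dt\,dx'\otimes\delta_{\{x_1=0\}}\ge0 .
\]
This measure is not zero, since $J(t,0,x')<0$ for small $t>0$ and $x'$ near $0$. Finally, as $U$
vanishes for $x_1=0$ and $x_1=\delta$,
\[
\cE_T(U^+)=\int_{Q_T\cap\{x_1>0\}}(U\partial_tU+J\partial_1U)
=\int_{Q_T\cap\{x_1>0\}}\partial_1(JU)=0 .
\]
This proves \eqref{goal}. Note that $\mu\in L^\infty(0,T;W^{-1,p'}(D))$, so uniqueness fails even in
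the solution class of Corollary \ref{C1}.

\subsection{An example with the heat operator}
Let $p=2$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, and $e$ a corresponding
eigenfunction with $0<e\le1$. Put $\sigma(r)=\sgn(r)\sqrt{\kappa(|r|)}$ and
\[
a(\lambda,\xi)=\xi,\qquad b(\lambda)=\lambda_1\lambda,\qquad
g(x,\lambda)=\big(e(x)\,\sigma(\lambda/e(x)),0,0,\dots\big).
\]
We have $|\sigma(r)-\sigma(s)|^2\le4\kappa(|r-s|)$, and therefore
$|g(x,\lambda)-g(x,\lambda')|^2\le4\kappa(|\lambda-\lambda'|)$. So A$_2$ and A$_4$ hold.

We use the time change of Engelbert and Schmidt, see \cite[Sec.~5.5.A]{KS}. Let $\mathsf B$ be a
Brownian motion. Since $\sigma^{-2}$ is locally integrable and bounded away from $0$, the process
$\mathsf A_s=\int_0^s\sigma(\mathsf B_r)^{-2}dr$ is an increasing bijection of $[0,\infty)$. On a
suitable stochastic basis, $X_t=\mathsf B_{\mathsf A^{-1}(t)}$ solves
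\[
dX=\sigma(X)\,d\beta^1,\qquad X_0=0 .
\]
It is a square integrable martingale with $\langle X\rangle_T=\mathsf A^{-1}(T)>0$. The process
$U=Xe$ satisfies $\cL U=0$.

Let $\mathsf L$ be the local time of $X$ at $0$. Tanaka's formula reads
$dX^+=\sigma(X^+)\,d\beta^1+\frac12d\mathsf L$. Hence
\[
\cL(U^+)=\tfrac12\,d\mathsf L\otimes e\,dx\ge0,\qquad
\cE_T(U^+)=\tfrac12\|e\|^2\int_0^TX^+d\mathsf L=0 .
\]
Since $\mathsf L$ is continuous and $\E\,\mathsf L_T=2\,\E X_T^+>0$, \eqref{goal} holds. This
completes the proof of Theorem \ref{T4}. \qed

\end{document}
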